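\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\brm}{\smallskip\noindent{\bf Remark.} }
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Threshold in the Hypergraph Tur\'an Theorem for
Expanded Complete $2$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $l\ge k\ge3$ and let $H$ be the $k$-uniform expansion of $K_{l+1}$.
Pikhurko proved that the balanced complete $l$-partite $k$-graph is the unique
largest $H$-free $k$-graph on $n$ vertices once $n\ge n_0(l,k)$, with no
explicit bound on $n_0$. We determine the least possible $n_0(l,k)$
asymptotically. As $l\to\infty$, uniformly in $k$, it equals
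$(1+o(1))\,|V(H)|\max\{1,-1/\ln(1-\pi)\}$, where $\pi$ is the Tur\'an density
of $H$. In particular, for fixed $k$ the theorem holds as soon as $n$ exceeds
the order of $H$ by a factor of $1+o(1)$.
\end{abstract}

\section{Introduction}

We identify a $k$-graph with its edge set. The \emph{expansion}
$H=H_{l+1}^{(k)}$ has a \emph{core} of $l+1$ vertices and one edge for each
pair of the core, consisting of this pair and $k-2$ vertices that lie in no
other edge. Thus $H$ has $N$ edges and $h$ vertices, where
\[
 N=\binom{l+1}2,\qquad h=(k-2)N+l+1.
\]
Let $\ex(n,H)$ be the largest size of an $H$-free $k$-graph of order $n$. Split
$n$ vertices into $l$ parts as evenly as possible, and let $T^{(k)}(n,l)$
consist of the $k$-sets with at most one vertex in each part. This $k$-graph is
$H$-free, and it is the unique largest $l$-partite $k$-graph of order $n\ge k$.
Put
\[
 \pi_{s,j}=\frac{s(s-1)\cdots(s-j+1)}{s^j},\qquad \pi=\pi_{l,k}.
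\]
Mubayi~\cite{Mu} showed that $\pi$ is the Tur\'an density of $H$. His conjecture
on the exact value was proved in~\cite{Pi}.

\begin{theorem}[Pikhurko]\label{th:P}
Let $l\ge k\ge3$. If $n$ is large enough, then
$\ex(n,H)=|T^{(k)}(n,l)|$ and $T^{(k)}(n,l)$ is the only extremal $k$-graph.
\end{theorem}

Let $n_0(l,k)$ be the least integer such that this conclusion holds for all
$n\ge n_0(l,k)$. The proof in~\cite{Pi} rests on a qualitative stability
theorem, and no bound on $n_0(l,k)$ is computed there. Theorem~\ref{th:P} has
since been extended to expansions of colour-critical graphs (Alon and Pikhurko,
see~\cite{MV}) and to further families (see, for example,~\cite{BIJ,Ge}), again
for sufficiently large $n$. Keevash, Lifshitz, Long and Minzer~\cite{KLLM}
obtained good ranges of $n$ for expansions of bounded-degree graphs, but in the
degenerate case, where the uniformity is at least the chromatic number. We are
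not aware of an earlier estimate of $n_0(l,k)$. Here we find its asymptotic
value. Define
\[
 \lambda=\max\left\{1,\ \frac{1}{\ln\frac1{1-\pi}}\right\}.
\]

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there is $l_0$ such that, for all $l\ge l_0$ and all
$3\le k\le l$,
\[
 (1-\varepsilon)\lambda h\le n_0(l,k)\le(1+\varepsilon)\lambda h .
\]
\end{theorem}

\brm If $\pi\ge1-1/e$, for instance if $k=o(\sqrt l)$, then $\lambda=1$ and
$n_0(l,k)\sim(k-2)l^2/2$. If $k^2/l\to\infty$, then $n_0(l,k)\sim kl^2/(2\pi)$.
We always have $1-1/e\le\lambda\pi\le1$. Hence, using Theorem~\ref{th:P} for
finitely many pairs $(l,k)$, we get $n_0(l,k)=\Theta(kl^2/\pi)$ for all
$l\ge k\ge3$, with absolute constants.

\brm When $k$ has order $\sqrt l$, we use the recent inequality of Fu, Han,
Wang, Yan, Zhang and Zhou~\cite{Fu} (Theorem~\ref{th:Fu} below). Without it, our
proof gives $n_0(l,k)\le(1+o(1))h/\pi$ for all $k$.
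\medskip

As in~\cite{Pi}, we single out the sparse pairs of an $H$-free $k$-graph and
argue through stability. At our values of $n$ we cannot afford to delete all
edges through sparse pairs. Instead we give these pairs weights
(Section~\ref{s:emb}) and study the resulting weighted graph
(Section~\ref{s:stab}). The upper bound is proved in Section~\ref{s:exact} and
the lower bound in Section~\ref{s:lower}.

Throughout, $\eta\in(0,1/2)$ is fixed and $l\to\infty$. All estimates are uniform
in $k$ and $n$, and implicit constants may depend on $\eta$. We often use
\[
 1-\tbinom k2/l\le\pi\le e^{-\binom k2/l},\qquad
 \pi_{s,j}\ge e^{1-s}\ \ (j\le s),\qquad
 \pi_{l,j}=\pi_{l-1,j-1}(1-1/l)^{j-1}.
\]
In Sections~\ref{s:emb}--\ref{s:exact} we assume that
\begin{equation}\label{eq:n}
 n\ge(1+\eta)\lambda(k-2)N,\qquad\text{which implies}\qquad
 \frac kn\le\frac{10\pi}{l^2}.
\end{equation}

\section{Embedding $H$}\label{s:emb}

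Let $F$ be an $r$-graph of density $p$ on a set $W$. Choose uniformly at random
$b\ge2$ disjoint $r$-subsets of $W$, called \emph{blocks}, and let $Y$ count the
blocks in $F$. Then $\E Y=pb$, and for all $\beta>0$
\begin{equation}\label{eq:conc}
 \mathrm{Var}\,Y\le pb\Big(1+\frac1{b-1}\Big),\qquad
 \Pr\big(|Y-pb|\ge2\beta\sqrt b\big)\le2e^{-\beta^2/2}.
\end{equation}
The tail bound is due to Frankl and Kupavskii~\cite[Section~3]{FK}, and the
variance bound is a small refinement of theirs. Indeed, the normalised
eigenvalues of the Kneser graph on $\binom Wr$ are
$(-1)^i\prod_{t<i}\frac{r-t}{|W|-r-t}$ for $0\le i\le r$. Those with $i\ge1$ are
at most $(b-1)^{-2}$, so the indicators of two blocks have covariance at most
$p(b-1)^{-2}$.

We also need two known theorems. The first is~\cite[Theorem~1.1]{Fu} with
$\delta=t-j$; see also~\cite{Li,NW}. The second is from~\cite{Ka}.

\begin{theorem}[Fu, Han, Wang, Yan, Zhang and Zhou]\label{th:Fu}
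If $Y_1,\dots,Y_j$ are independent nonnegative random variables of mean $1$ and
$t\ge j+1$, then $\Pr(\sum Y_i<t)\ge(1-1/t)^j$.
\end{theorem}

\begin{theorem}[Kahn]\label{th:Kahn}
For all $j$ and $\varepsilon>0$ there is $\delta>0$ with the following property.
If a $j$-graph has a fractional matching of total weight $t$ in which the edges
through any two vertices have total weight at most $\delta$, then it has a
matching of size at least $(1-\varepsilon)t$.
\end{theorem}

Put $\sigma=\eta/100$ and $c=\eta^3/10^6$. In Case~2 of the next proof, the
passage from a probabilistic inequality to a matching follows Alon, Frankl,
Huang, R\"odl, Ruci\'nski and Sudakov~\cite{Al}. For recent related work on the
Erd\H os matching conjecture, see~\cite{CLZ,CSW}.

\begin{lemma}\label{lm:rainbow}
Let $r=k-2$ and $n-2l\le|W|\le n$. Consider at most $N$ $r$-graphs $F_i$ on $W$,
of densities $p_i>0$. Call $F_i$ \emph{large} if $p_i\ge(1-2\sigma)\pi$ and
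\emph{small} otherwise. If the sum of $1/p_i$ over the small $F_i$ is at most
$cn/k$, then there are pairwise disjoint sets $D_i\in F_i$.
\end{lemma}

\begin{proof}
We will take $b\ge\eta^2n/(200k)$ random blocks. Let $Y_i$ count those in $F_i$.
By~\eqref{eq:conc}, $\Pr(Y_i\le p_ib/2)\le8/(p_ib)$. So, with probability at
least $1-\eta/100$,
\begin{equation}\label{eq:small}
 \sum_{F_i\text{ small}}1/Y_i\le1/2 .
\end{equation}
Any collection of families with $\sum1/Y_i\le1$ can be represented greedily by
distinct blocks, because its $t$-th smallest $Y_i$ is at least $t$.

\step{Case 1:} $\pi n\ge(1+\eta/2)rN$.

Take $b=\lfloor|W|/r\rfloor$. For large $F_i$ we have $p_ib\ge(1+\eta/4)N$, and
Chebyshev's inequality gives
\[
 \Pr\Big(Y_i\le\frac{\eta N}{100}\Big)
 \le\frac{1+o(1)}{(1-\eta/100)^2(1+\eta/4)N}\le\frac{1-\eta/10}N,
 \qquad \Pr(Y_i<N)=O\Big(\frac1N\Big).
\]
Hence there is an outcome in which~\eqref{eq:small} holds, every large $F_i$ has
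$Y_i>\eta N/100$, and at most $\sqrt N$ large families have $Y_i<N$. The
families with $Y_i<N$ then satisfy $\sum1/Y_i\le1$. Represent these first, and
the others greedily.

\step{Case 2:} $\pi n<(1+\eta/2)rN$.

Since $\lambda\pi\ge\max\{\pi,1-\pi\}$, assumption~\eqref{eq:n} forces
$\eta/10<\pi<1-\eta/10$. Hence $r\to\infty$. Let $x=1/\lambda$, so that
$\pi\le x\le1$ and $1-e^{-x}\le\pi$. Fix a large integer $j=j(\eta)$ and put
$m=\lceil(1+\eta/2)jN/x\rceil=\Theta(N)$. For $j$ large enough, $m/N\ge j+1$ and
\begin{equation}\label{eq:gap}
 1-(1-N/m)^j\le1-e^{-x/(1+\eta/4)}\le(1-\eta/15)\pi .
\end{equation}
Choose at random $b=\lceil\eta N/10\rceil$ blocks and $m$ \emph{cells} of size
$\lceil r/j\rceil$, all pairwise disjoint. By~\eqref{eq:n} there is room for
them. Let $F_i^*$ consist of the $j$-sets of cells whose union contains a member
of $F_i$.

The density of $F_i^*$ has mean at least $p_i$. Given the cells, it is the
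expected proportion of members of $F_i^*$ among $\lfloor m/j\rfloor$ random
disjoint $j$-sets of cells. So its variance is $O(1/N)$ by~\eqref{eq:conc}.
Using also the tail bound in~\eqref{eq:conc}, we can fix an outcome such that
\eqref{eq:small} holds, every large $F_i$ has $Y_i\ge\pi b/2=\Omega(N)$, and
$F_i^*$ has density at least $(1-3\sigma)\pi$ for all but $\sqrt N$ of the large
$F_i$. Let $I$ index the large families with this last property.

Let $P_i$ be the set of probability distributions on $F_i^*$ whose atoms are at
most $1/(\sigma\pi\binom mj)$. Let $y\ge0$ be any function on the cells with
mean $1$. By Theorem~\ref{th:Fu} and~\eqref{eq:gap}, the proportion of $j$-sets
of cells with $y$-sum at least $m/N$ is at most $(1-\eta/15)\pi+o(1)$. So, for
$i\in I$, at least $\sigma\pi\binom mj$ members of $F_i^*$ have $y$-sum below
$m/N$, and the uniform distribution on them lies in $P_i$. For these
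distributions the expected $y$-sums add up to at most $m$.

By the minimax theorem, we can therefore choose $t_i\in P_i$, $i\in I$, so that
every cell has total load at most $1$. Give weight $t_i(e)$ to the set
$\{i\}\cup e$. This is a fractional matching of weight $|I|$ in a $(j+1)$-graph
whose vertices are the elements of $I$ and the cells. Every pair of vertices
carries weight $O(1/m)$. By Theorem~\ref{th:Kahn}, all but $o(N)$ of the large
families have disjoint representatives inside the cells. The remaining
families, small or large, satisfy $\sum1/Y_i\le1$, and we represent them by
blocks.
\end{proof}

Now let $G$ be an $H$-free $k$-graph on a set $V$ of $n$ vertices. Put
$\rho=k!\,|G|/n^k$. Let $w(x,y)$ be the probability that $x$, $y$ and $k-2$
independent uniform vertices form an edge of $G$. Thus $w(x,x)=0$ and the mean
of $w$ on $V^2$ is $\rho$.

A pair of distinct vertices $x,y$ is \emph{rich} if for every set $S$ of at most
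$h$ vertices some edge $D\ni x,y$ satisfies $D\cap S\subseteq\{x,y\}$. A pair is
\emph{sparse} if it is not rich and $w(x,y)<(1-\sigma)\pi$. The pairs $(x,x)$
count as sparse. With $K=200/c$, define
\[
 \omega^*(x,y)=\begin{cases}
 \exp\big(-\frac{K\pi}{l\,w(x,y)}\big)&\text{if the pair is sparse},\\
 1&\text{otherwise},\end{cases}
\]
where $e^{-\infty}=0$. Let $\omega$ agree with $\omega^*$, except that $\omega=0$
on the sparse pairs with $w<40\pi/l$.

\begin{lemma}\label{lm:emb}
Let $L$ be an $(l+1)$-subset of $V$, and let $D$ be either empty or an edge of
$G$ with $|D\cap L|=2$. Let $P$ range over the pairs in $L$ other than $D\cap L$.
\begin{enumerate}
\item[(i)] If, for each sparse $P$, at least half of the edges through $P$
contain no other vertex of $L\cup D$, then $\prod_P\omega^*(P)<e^{-10l}$.
\item[(ii)] In any case, $\prod_P\omega(P)<e^{-10l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
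Let $W=V\setminus(L\cup D)$. As $|L\cup D|\le2l$, the edges through $P$ with
another vertex in $L\cup D$ contribute at most $2lk/n\le20\pi/l$ to $w(P)$.
Hence (i) implies (ii).

Suppose that (i) fails. For each $P$ that is not rich, let $F_P$ consist of the
$(k-2)$-subsets of $W$ that form an edge with $P$. If $P$ is not sparse, then
$F_P$ is large. If $P$ is sparse, then $F_P$ has density at least $w(P)/2$.
Moreover, by~\eqref{eq:n},
\[
 \sum_{P\text{ sparse}}\frac2{w(P)}\le\frac{20l^2}{K\pi}\le\frac{cn}k .
\]
Lemma~\ref{lm:rainbow} extends all these pairs disjointly inside $W$. The rich
pairs can then be extended one by one. Together with $D$, this gives a copy of
$H$ with core $L$, a contradiction.
\end{proof}

\section{Stability of Weighted Graphs}\label{s:stab}

In this section $\omega$ is any \emph{weighted graph} on a finite set $V$, that
is, a symmetric function $V^2\to[0,1]$ vanishing on the diagonal. Put
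$\omega(x_1,\dots,x_j)=\prod_{a<b}\omega(x_a,x_b)$. For independent vertices
$X_i$ with distribution $\mu$, let
\[
 \kappa_j(\mu)=\E\,\omega(X_1,\dots,X_j),\qquad
 \kappa_j(z,\mu)=\E\,\omega(z,X_2,\dots,X_j).
\]
We omit $\mu$ when it is uniform. The following lemma is a weighted form of an
argument of Bollob\'as~\cite{Bo}.

\begin{lemma}\label{lm:sym}
Any finite linear combination satisfies
$\sum_jc_j\kappa_j(\mu)\le\sup_{m\ge1}\sum_jc_j\pi_{m,j}$.
\end{lemma}

\begin{proof}
The left side is affine in the weight of each pair, so we may assume that
$\omega$ takes only the values $0$ and $1$. Take a maximising $\mu$ of minimal
support, and two vertices $x,y$ of the support. When $\mu(x)+\mu(y)$ is kept
fixed, the left side is affine in $\mu(x)$ if $\omega(x,y)=0$. So minimality
makes the support a clique. The left side then has the form $A+B\mu(x)\mu(y)$.
Minimality gives $B>0$, and hence $\mu(x)=\mu(y)$.
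\end{proof}

Call $\omega$ \emph{admissible} if $\omega(\B x)\le e^{-10l}$ for all
$\B x\in V^{l+1}$. Put $\gamma=e^{-6l}$, or $\gamma=0$ if $\omega$ vanishes on
$V^{l+1}$. For admissible $\omega$, every $\mu$ and $z$, and every $d\in[1/2,1]$
with $d\ge\sum_y\mu(y)\omega(z,y)$, we have
\begin{align}
 \kappa_j(\mu)&\le(1+\gamma)\pi_{l,j}&&(2\le j\le l),\label{eq:Z}\\
 \kappa_j(z,\mu)&\le(1+\gamma)\pi_{l-1,j-1}\,d^{\,j-1}&&(3\le j\le l).
 \label{eq:Zz}
\end{align}
Indeed, Lemma~\ref{lm:sym} gives
$\kappa_j(\mu)\le\pi_{s,j}+e^s\kappa_{s+1}(\mu)$ for $j\le s$. With $s=l$ this
yields~\eqref{eq:Z}. For~\eqref{eq:Zz}, take $s=l-1$ and the distribution
$\mu'(y)=\mu(y)\omega(z,y)/d$, placing any missing mass on a new isolated
vertex, and note that $\kappa_l(\mu')\le2^le^{-10l}$.

The next lemma transfers these bounds to $k$-graphs. (For other uses of entropy
in Tur\'an problems, see Chao and Yu~\cite{CY}.) Let $\phi(t)=t\ln t-t+1$. This
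function is nonnegative, and it decreases on $[0,1]$ from $\phi(0)=1$. For a
function on $V^2$, the symbol $\E$ denotes its mean.

\begin{lemma}\label{lm:ent}
Let $\omega$ be admissible, let $G'$ be a nonempty $k$-graph on $V$, and define
$\rho',w'$ for $G'$ as $\rho,w$ were defined for $G$. Let $\B X=(X_1,\dots,X_k)$
be a uniformly random ordered edge of $G'$. Suppose that
$\theta=-\E\ln\omega(\B X)$ is finite, and put
$\Delta=\ln(\pi/\rho')+\theta+\gamma$. Then $\kappa_k\ge\rho'e^{-\theta}$,
$\Delta\ge0$, and
\[
 \E\,\phi(w'/\rho')\le\ln\frac l{l-1}+\frac{2\Delta}{k-1}.
\]
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality. Write $\KL$ for relative entropy and $u$
for the uniform distribution on $V$. Let $\nu$ be the law of $\B X$ and $\mu$
that of $X_1$. Given $X_1=z$, let $\nu_z$ be the law of $(X_2,\dots,X_k)$ and
$\mu_z$ that of $X_2$. Put $d_1=\KL(\mu\|u)$ and $d_2=\E\,\KL(\mu_{X_1}\|u)$. The
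law of $(X_1,X_2)$ has density $w'/\rho'$ with respect to $u^2$, so
$\E\,\phi(w'/\rho')=d_1+d_2$.

Recall that $\KL(P\|Q)\ge\E_P\ln f-\ln\E_Qf$ for $f\ge0$. We apply this with
$f=\omega$. By~\eqref{eq:Z}, and by~\eqref{eq:Zz} with $d=1$,
\begin{align*}
 \ln(1/\rho')&=kd_1+\KL(\nu\|\mu^k)\ge kd_1-\theta-\gamma-\ln\pi,\\
 \ln(1/\rho')&=d_1+(k-1)d_2+\E\,\KL(\nu_{X_1}\|\mu_{X_1}^{k-1})
 \ge(k-1)d_2-\theta-\gamma-\ln\pi_{l-1,k-1}.
\end{align*}
Thus $0\le d_1\le\Delta/k$ and $d_2\le\ln\frac l{l-1}+\frac\Delta{k-1}$.
\end{proof}

\begin{lemma}\label{lm:stab}
Let $|V|=n$, and let $\omega$ be admissible with
$\kappa_k\ge(1-o(k^2/l^2))\pi$. Let $Z$ consist of the vertices $z$ with
$\sum_y(1-\omega(z,y))\ge1.1n/l$. Then $|Z|=o(n/l)$, and $V\setminus Z$ has a
partition $U_1\cup\dots\cup U_l$ with the following property. For any distinct
$y,y'$ in the same $U_i$ and any $k$-set $D\ni y,y'$, there is an $(l+1)$-set
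$L$ with $L\cap D=\{y,y'\}$ such that the product of $\omega$ over the pairs in
$L$ other than $\{y,y'\}$ is at least $1/4$.
\end{lemma}

\begin{proof}
Let $t=\kappa_l/\pi_{l,l}\le1+\gamma$. For $2\le j\le l$, Lemma~\ref{lm:sym} gives
\begin{equation}\label{eq:line}
 \kappa_j\le\pi_{l-1,j}+(\pi_{l,j}-\pi_{l-1,j})\,t+e^l\kappa_{l+1};
\end{equation}
one checks the cases $m<l$, $m=l$ and $m>l$ separately. The last term is at most
$e^{-9l}$. We have
\[
 \frac{\pi_{l-1,k}}{\pi}=\prod_{i<k}\Big(1-\frac i{(l-1)(l-i)}\Big)
 \le1-\frac{k^2}{4l^2},
\]
so~\eqref{eq:line} with $j=k$ shows that $t=1+o(1)$. Next take $j=l-1$. As
$\pi_{l-1,l-1}/\pi_{l,l-1}\le e/l$, we get
$\kappa_{l-1}/\pi_{l,l-1}\le t+o(1/l)$. Since $\pi_{l,l-1}=l\pi_{l,l}$, it follows
that $l\kappa_l/\kappa_{l-1}\ge1-o(1/l)$.

We now count as Moon and Moser~\cite{MM} do. For $\B x\in V^l$ put
$f_i(y)=\prod_{j\ne i}\omega(x_j,y)$, and let $f(\B x)$ be the mean of
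$\sum_if_i(y)$ over $y\in V$. By the Cauchy--Schwarz inequality, the mean of
$\omega(\B x)f(\B x)$ is at least
$l\kappa_l^2/\kappa_{l-1}\ge(1-o(1/l))\kappa_l$. The tuples with
$\omega(\B x)<e^{-3l}$ contribute at most $le^{-3l}=o(\kappa_l/l)$. So we can fix
$\B x$ with $\omega(\B x)\ge e^{-3l}$ and $f(\B x)\ge1-o(1/l)$.

By admissibility, every $y$ satisfies
\[
 \sum_if_i(y)\le1+(l-1)\prod_j\omega(x_j,y)\le1+le^{-7l}.
\]
Hence all but $o(n/l)$ vertices $y$ have $\sum_if_i(y)\ge1/2$. Put each such $y$
into one set $V_i$ for which $f_i(y)\ge1/(2l)$. For $y,y'\in V_i$, replace $x_i$
by $y,y'$ in $\B x$. Admissibility gives $\omega(y,y')\le4l^2e^{-7l}\le e^{-6l}$.

Consider the contributions to $\kappa_l$. The tuples with an entry outside
$\bigcup V_i$ contribute $o(\pi_{l,l})$, by~\eqref{eq:Zz} and
$\pi_{l-1,l-1}\le e\pi_{l,l}$. Those with two entries in one $V_i$ contribute at
most $e^{-6l}$. So, for a uniformly random $\B X\in V_1\times\dots\times V_l$,
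\[
 \E\,\omega(\B X)\cdot\prod_i\frac{l|V_i|}n\ge1-o(1).
\]
Both factors are at most $1$. Thus $\E\,\omega(\B X)=1-o(1)$. Also the numbers
$s_i=l|V_i|/n$ satisfy $\sum(s_i-1-\ln s_i)=o(1)$, so $|V_i|=(1+o(1))n/l$ for
all $i$.

Let $y\notin Z$, and let $a_j$ be the mean of $1-\omega(y,\cdot)$ on $V_j$. Then
$\sum a_j\le1.2$, while
\[
 e^{-10l}\ge\E\,\omega(y,\B X)\ge\prod_j(1-a_j)-o(1).
\]
If all $a_j\le0.95$, the product would be at least $e^{-24}$. So $a_i>0.95$ for
some $i$, and then $\sum_{j\ne i}a_j\le1/4$. Put $y$ into $U_i$.

Given $y,y'\in U_i$ and $D$, let $L=\{y,y'\}\cup\{X_j:j\ne i\}$. The expected
product of $\omega$ over the required pairs is at least $1/2-o(1)$. The
probability that some $X_j$ lies in $D$ is $O(kl/n)=o(1)$. So a suitable $L$
exists.

Finally, \eqref{eq:Zz} gives $\kappa_l(z)\le(e^{-0.1}+o(1))\pi_{l,l}$ for
$z\in Z$. Suppose that $Z$ has a subset of size $\lfloor\delta n/l\rfloor$ for a
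fixed $\delta\in(0,0.1]$. Applying~\eqref{eq:Z} outside this subset, we obtain
$t\le e^{-\delta}+\delta e^{-0.1}+o(1)$. This contradicts $t=1+o(1)$.
\end{proof}

\section{Exactness}\label{s:exact}

We first record that, for $2\le j\le s$ and $js^2=O(n)$,
\begin{equation}\label{eq:T}
 j!\,|T^{(j)}(n,s)|\ge\big(1-O(j^2s/n^2)\big)\pi_{s,j}\,n^j .
\end{equation}
To see this, write the part sizes as $(1+\delta_i)n/s$, so that $\sum\delta_i=0$
and $|\delta_i|\le s/n$. The ratio of the left side to $\pi_{s,j}n^j$ is
$\sum_i\binom jie_i(\delta)/\binom si$, where $e_i$ is the elementary symmetric
polynomial. Here $e_1=0$ and $e_2=-\frac12\sum\delta_i^2$, and the terms with
$i\ge3$ add up to $O((js/n)^3)$.

\medskip\noindent
\emph{Proof of the upper bound in Theorem~\ref{th:main}.}
Let $G$ be an $H$-free $k$-graph of order $n$ with $|G|\ge|T^{(k)}(n,l)|$, where
$n$ satisfies~\eqref{eq:n}. It suffices to show that $G$ is $l$-partite. Let
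$\rho,w,\omega^*,\omega$ be as in Section~\ref{s:emb}. By Lemma~\ref{lm:emb},
$\omega$ is admissible. By~\eqref{eq:T},
\begin{equation}\label{eq:rho}
 \rho\ge(1-O(k^2l/n^2))\pi\ge(1-O(l^{-3}))\pi .
\end{equation}
Densities of sets of pairs are taken in $V^2$. Let $q$ be the density of the
sparse pairs.

In each of the two cases below we first prove that
\begin{equation}\label{eq:goal}
 \kappa_k\ge(1-o(k^2/l^2))\pi .
\end{equation}
Lemma~\ref{lm:stab} then provides $U_1,\dots,U_l$ and $Z$, with $m=|Z|=o(n/l)$.
By Lemma~\ref{lm:emb}(ii), \emph{no edge of $G$ has two vertices in one $U_i$}.
It then remains to prove that $m=0$.

\step{Case 1:} $k\le l^{0.6}$.

Relative entropy with respect to a product measure is superadditive. Applied to
a random ordered edge of $G$, this gives
$\lfloor k/2\rfloor\,\E\,\phi(w/\rho)\le\ln(1/\rho)=O(k^2/l)$. On sparse pairs
$w/\rho\le1-\sigma/2$. Hence $q=O(k/l)$, and so $k^2q/l=o(1)$.

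Obtain $G'$ from $G$ by deleting the edges that contain a pair with $\omega=0$.
For $0<\delta\le1$, let $q_\delta$ be the density of the sparse pairs with
$w\ge\delta\pi/l$. In the notation of Lemma~\ref{lm:ent},
\[
 \rho-\rho'\le k^2(\delta q+40q_\delta)\frac\pi l,\qquad
 \theta=\binom k2\E\Big(\frac{w'}{\rho'}\ln\frac1\omega\Big)
 \le k^2\frac{K\pi}{l\rho'}\,q_\delta .
\]
Therefore $\rho'\ge(1-o(1))\pi$ and, with a constant independent of $\delta$,
\begin{equation}\label{eq:Delta}
 \Delta=O\big(k^2(\delta q+q_\delta)/l+l^{-3}\big).
\end{equation}
Put $\psi=\phi(w'/\rho')$. Lemma~\ref{lm:ent} gives
$\E\psi\le(1+o(1))/l+O(kq/l)$. On sparse pairs
$w'/\rho'\le(1+o(1))w/\pi\le1-\sigma/2$, so $\psi=\Omega(1)$ there. Consequently,
\begin{equation}\label{eq:psi}
 q=O(1/l),\qquad \E\psi\le(1+o(1))/l .
\end{equation}

Next we show that
\begin{equation}\label{eq:star}
 \E(1-\omega^*)\ge(1-o(1))/l .
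\end{equation}
Pick $M=\lceil l^{3/2}\rceil$ independent uniform vertices $y_1,\dots,y_M$. Define
a weighted graph on $[M]$ by giving $ij$ the weight $\omega^*(y_i,y_j)$, with one
exception: the weight is $0$ if $y_iy_j$ is sparse and more than half of the
edges through it contain another sampled vertex. This weighted graph is
admissible by Lemma~\ref{lm:emb}(i). By~\eqref{eq:Z}, its mean weight is at most
$1-1/l+\gamma$. Given a sparse pair $y_iy_j$, the exception has probability at
most $2Mk/n=o(1)$, by Markov's inequality. Taking expectations, we get
$\E\omega^*\le1-1/l+\gamma+1/M+o(q)$, which proves~\eqref{eq:star}.

Fix $\delta$ and consider $\psi-(1-\omega^*)$. It is nonnegative on the pairs that
are not sparse. On sparse pairs with $w>\pi/\sqrt l$ it is $\Omega(1)$, as
$1-\omega^*=o(1)$ there. On sparse pairs with $w\le\pi/\sqrt l$ it is at least
$\omega^*-o(1)$, and $\omega^*\ge e^{-K/\delta}$ if $w\ge\delta\pi/l$. So
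\eqref{eq:psi} and~\eqref{eq:star} imply that $q_\delta=o(1/l)$. Since $\delta$
is arbitrary, \eqref{eq:Delta} gives $\Delta=o(k^2/l^2)$. As
$\kappa_k\ge\rho'e^{-\theta}\ge\pi e^{-\Delta}$, we obtain~\eqref{eq:goal}.

Suppose that $m>0$, and let $z\in Z$. We claim that there is a set $Y$ with
\begin{equation}\label{eq:Y}
 |Y|=O(n/l),\qquad \sum_{y\in Y}\Big(1-\frac{w(z,y)}\pi\Big)\ge1.05\,\frac nl .
\end{equation}
If at least $2n/(\sigma l)$ vertices form a sparse pair with $z$, take
$\lceil2n/(\sigma l)\rceil$ of them. Otherwise take all of them, and use the
definition of $Z$. This works because $1-\omega\le1-w/\pi+o(1)$ on sparse pairs,
as one sees by comparing $w$ with $\pi/\sqrt l$.

Let us bound the probability $p(z)$ that $z$ and $k-1$ independent uniform
vertices form an edge.
\begin{itemize}
\item The outcomes meeting $Y$ contribute at most
$\frac{k-1}n\sum_{y\in Y}w(z,y)$.
\item In an outcome avoiding $Y\cup Z$, the vertices lie in distinct sets
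$U_i\setminus Y$. By Maclaurin's inequality, these outcomes contribute at most
$\pi_{l,k-1}(1-|Y|/n)^{k-1}$.
\item The outcomes with exactly $i\ge1$ entries in $Z$ contribute at most
$\binom{k-1}i(m/n)^i\pi_{l,k-1-i}$. As $\pi_{l,k-1-i}\le2^i\pi_{l,k-1}$, the sum
over $i$ is $o(k\pi/l)$.
\end{itemize}
Since $\pi_{l,k-1}=\pi/(1-\frac{k-1}l)$ and $k=o(l)$, \eqref{eq:Y} yields
$p(z)\le(1-\frac{k-1}{25l})\pi$. The degree of $z$ is $p(z)n^{k-1}/(k-1)!$. On
the other hand, for $n-m<n'\le n$, \eqref{eq:T} gives
\begin{align*}
 |T^{(k)}(n',l)|-|T^{(k)}(n'-1,l)|&=|T^{(k-1)}(n'-\lceil n'/l\rceil,l-1)|\\
 &\ge(1-o(k/l))\,\frac{\pi n^{k-1}}{(k-1)!}.
\end{align*}
This exceeds the degree of every vertex of $Z$. As $G-Z$ is $l$-partite, we get
$|G|<|T^{(k)}(n,l)|$, a contradiction.

\step{Case 2:} $k>l^{0.6}$.

Note that $\pi=o(1)$. Now let $G'$ consist of the edges of $G$ that contain no
sparse pair, and let $\xi$ be the density of the sparse pairs with $w>0$.

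\step{Claim.} \emph{Let $A\subseteq V^2$ be a symmetric set such that
$|A\cap U^2|\ge n^2/(5l)$ whenever $|U|\ge n/2$. If $w\le\alpha\pi$ on $A$, then}
\[
 \rho-\rho'\le(1+o(1))\alpha\pi+l^{-2}\pi\xi .
\]

To prove this, take a maximal simple graph $A_0\subseteq A$ of maximum degree at
most $d=\lfloor n/(10l)\rfloor$. The set $U$ of vertices of degree less than $d$
satisfies $|A\cap U^2|\le nd$, so $|U|<n/2$. Hence $A_0$ has density
$a=\Theta(1/l)$.

Consider a uniformly random tuple in $V^k$. Among its positions fix
$g=\lfloor k/s\rfloor$ disjoint groups of size $s=\lceil l^{0.48}\rceil$. Say that
a group is \emph{hit} if two of its entries are adjacent in $A_0$. Put
$p=\binom s2a=\Theta(l^{-0.04})$, so that $gp=\Omega(l^{0.07})$. The groups are
hit independently, and by inclusion--exclusion each is hit with probability at
least $p-O(p^2+s^3a/l)=(1-O(l^{-0.04}))p$. Call the tuple \emph{typical} if at
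least $(1-l^{-0.02})gp$ groups are hit. By Chernoff's inequality, it is atypical
with probability at most $l^{-10}$, even when any three entries are prescribed.

The expected number of hit groups, counted only when the tuple is an edge, is at
most $g\binom s2a\,\alpha\pi=gp\,\alpha\pi$. So typical tuples contribute at most
$(1+o(1))\alpha\pi$ to $\rho$. A sparse pair is not rich, so all edges through
it meet some set of at most $h$ other vertices. Hence atypical tuples contribute
at most $k^3\xi(h/n)l^{-10}\le l^{-2}\pi\xi$ to $\rho-\rho'$. Here we used
$h\le kl^2$ and~\eqref{eq:n}. The claim is proved.

\medskip
By Lemma~\ref{lm:emb}, the pairs that are not sparse form a $K_{l+1}$-free graph
$\Gamma$. Provided that $G'\ne\emptyset$, we can apply Lemma~\ref{lm:ent} to $G'$
and the indicator of $\Gamma$, with $\theta=\gamma=0$. As $w'$ vanishes on the
sparse pairs, $\E\,\phi(w'/\rho')\ge\ln\frac1{1-q}$. It follows that
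\begin{equation}\label{eq:q}
 q\le\frac1l+\frac2{k-1}\ln\frac\pi{\rho'} .
\end{equation}

By Tur\'an's theorem for $\Gamma$, the Claim applies to the set of all sparse
pairs, with $\alpha=1-\sigma$. Thus $\rho'\ge\sigma\pi/2$, and~\eqref{eq:q} gives
$q=O(l^{-0.6})$.

Next, suppose that $\alpha\ge40/l$ and $q=o(\alpha)$. Let $A$ consist of the
sparse pairs with $w\le\alpha\pi$. On the other sparse pairs,
$1-\omega\le K/(\alpha l)$. Applying~\eqref{eq:Z} with $j=2$ to the uniform
distribution on a set $U$ with $|U|\ge n/2$, we get
\[
 |A\cap U^2|\ge\Big(\frac1l-\gamma\Big)|U|^2-\frac{Kqn^2}{\alpha l}
 \ge\frac{n^2}{5l}.
\]
So the Claim gives $\rho'\ge(1-O(\alpha))\pi$. With $\alpha=l^{-1/2}$, this
and~\eqref{eq:q} show that $q=O(1/l)$. We may therefore take $\alpha=l^{-0.9}$,
which is $o(k^2/l^2)$. As $\kappa_k\ge\rho'$, we obtain~\eqref{eq:goal}.

Finally, let $A=\bigcup_iU_i^2$. On this set $w=0$. Let $\zeta$ be the density of
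the sparse pairs outside $A$, so that $\xi\le\zeta$. Each $z\in Z$ forms a sparse
pair with at least $1.1n/l-m\ge1.05n/l$ vertices outside $Z$. Hence
$\zeta\ge2.1m/(nl)$ and
\[
 q\ge\zeta+\frac{(1-m/n)^2}l\ge\frac1l+\frac\zeta{21}.
\]
Since $|A\cap U^2|\ge(|U|-m)^2/l$ for $|U|\ge n/2$, the Claim applies with
$\alpha=0$. With~\eqref{eq:rho}, it gives
$\ln(\pi/\rho')=O(k^2l/n^2+l^{-2}\zeta)$. Now~\eqref{eq:q} implies that
$\zeta=O(kl/n^2)$. Thus
\[
 m\le nl\zeta=O(kl^2/n)=O(\pi)=o(1),
\]
and so $m=0$. This proves the upper bound.\qed

\section{Sharpness}\label{s:lower}

\noindent\emph{Proof of the lower bound in Theorem~\ref{th:main}.}
The complete $k$-graph on $h-1>l$ vertices is $H$-free and is not $l$-partite.
So $n_0(l,k)\ge h$, which settles the case $\lambda=1$.

Let $\lambda>1$. Then $\pi=1-e^{-1/\lambda}<1-1/e$, and hence $k\to\infty$. Let
$n=\lfloor(1-\eta)\lambda h\rfloor$. We use a variant of the crosscut
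construction of Frankl and F\"uredi~\cite{FF}. Put $a=\lfloor\sqrt l\rfloor$,
take a set $S$ of
\[
 s=\binom{l+1-a}2-1=(1-o(1))N
\]
vertices, and split it evenly into $a$ classes. Let $G$ consist of the $k$-sets
that meet $S$ and have at most one vertex in each class.

The core of a copy of $H$ in $G$ would have at most $a$ vertices in $S$. So at
least $s+1$ of its pairs would avoid $S$. Their edges would need distinct
vertices of $S$, which is impossible. Thus $G$ is $H$-free.

Put $x=ks/n=(1+o(1))/((1-\eta)\lambda)$. Considering $k$ independent uniform
vertices, we find that
\[
 \frac{k!\,|G|}{n^k}\ge1-e^{-x}-\frac{k^2}n-O\Big(\frac{x^2}a\Big)
 =1-e^{-x}-o(1/\lambda).
\]
Since $1-e^{-x}-\pi=e^{-1/\lambda}-e^{-x}=\Omega(1/\lambda)$, we have
$k!\,|G|>\pi n^k\ge k!\,|T^{(k)}(n,l)|$. Hence $n_0(l,k)>n$, as required.\qed

\section{Concluding Remarks}

Theorem~\ref{th:main} gives only the leading term of $n_0(l,k)$, and we have not
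computed $l_0$. For fixed $k$, the complete $k$-graph on $h-1$ vertices together
with isolated vertices shows that $n_0(l,k)\ge h+\Omega_k(l)$. It would be
interesting to decide whether $n_0(l,k)=h+O_k(l)$.

The condition $l\ge k$ is needed, because $T^{(k)}(n,l)$ has no edges when $l<k$.
The problem is then degenerate, and we refer to~\cite{FF,FJ,MV} for what is
known.

\end{document}
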